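\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rank}

\title[Nef vector bundles with small first Chern class]
{Global generation of nef vector bundles on a projective space with small first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

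\begin{document}
\begin{abstract}
We show that, in characteristic zero, a nef vector bundle on $\PP^n$ with first Chern class $c_1\geq 2$ is globally generated if $n\geq \min\{2c_1,\frac43(c_1+\log_2c_1)+2\}$, and we classify these bundles. We also complete Ohno's classification for $c_1=3$. His three undecided cases do not occur, and the nef bundles that are not globally generated exist only on the plane, where they are of three explicit types.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nef vector bundle $\cE$ of rank $r$ on $\PP^n$, $n\geq 2$, with Chern classes $c_i$. Such bundles have been studied for one value of $c_1$ at a time. Those with $c_1\leq 2$ were determined by Peternell, Szurek and Wi\'sniewski \cite{PSW}, and again by Ohno \cite{O1}; all of them are globally generated.

For $c_1=3$, Ohno \cite[Theorem 1]{O3} proved that $\cE$ belongs to one of twenty cases. The bundle is globally generated if $c_2\leq 7$, but not always if $c_2=8$ or $9$. Existence was left undecided in his cases (18), (19) and (20). All three have $c_2=9$. In the first two $H^0(\cE(-1))\neq 0$, and in the last $n\geq 4$ and $H^{n-3}(\cE(2-n))\neq 0$.

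Our main result classifies the nef bundles with an arbitrary first Chern class, in every rank, up to roughly $c_1=3n/4$.

\begin{thm}\label{main}
Let $\cE$ be a nef vector bundle on $\PP^n$ with $c_1\geq 2$, and suppose that
\[
n\geq \min\Bigl\{\,2c_1,\ \tfrac43(c_1+\log_2c_1)+2\,\Bigr\}.
\]
Then $\cE$ is globally generated. More precisely, there is an exact sequence
\begin{equation}\label{standard}
0\to \bigoplus_j\cO(-b_j)\to \bigoplus_i\cO(a_i)\oplus\cO^{\oplus t}\to\cE\to 0,
\end{equation}
where $t\geq 0$ and the $a_i$ and $b_j$ are positive integers with $\sum a_i+\sum b_j=c_1$. Either sum may be empty.
\end{thm}

For $c_1=3$ we obtain a necessary and sufficient condition in every dimension.

\begin{thm}\label{three}
A vector bundle $\cE$ of rank $r$ on $\PP^n$ with $c_1=3$ is nef if and only if it is globally generated, or $n=2$ and one of the following holds:
\begin{enumerate}
\item[$(1)$] $c_2=8$, and for some point $w$ there is an exact sequence
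\[0\to\cO(-3)\to\cO^{\oplus r+1}\to\cE\to k(w)\to 0;\]
\item[$(2)$] $c_2=9$, and there is an exact sequence $0\to\cO^{\oplus r}\to\cE\to\cL\to 0$, where $\cL$ is a non-trivial, numerically trivial line bundle on a plane cubic;
\item[$(3)$] $c_2=9$, and there is a non-split exact sequence $0\to\cE_0\to\cE\to\cO\to 0$, where $\cE_0$ is the quotient of $\cO^{\oplus r}$ by a subbundle $\cO(-3)$.
\end{enumerate}
The cases $(18)$, $(19)$ and $(20)$ of \cite[Theorem 1]{O3} do not occur.
\end{thm}

The globally generated bundles with $c_1=3$ are listed by Anghel and Manolache \cite{AM} and by Sierra and Ugaglia \cite{SU}. The part $c_2\leq 8$ of Theorem~\ref{three} is due to Ohno \cite{O2,O3}, who also constructed bundles of type (3), and of type (2) on smooth cubics. Every cubic, even a non-reduced one, occurs in (2); see Example~\ref{cubics}. Thus Questions 1 and 2 of \cite{O3} both have negative answers. The part $c_2=9$ is a special case of the following theorem.

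\begin{thm}\label{extremal}
Let $\cE$ be a nef vector bundle of rank $r$ on $\PP^n$ with $c_1\geq 1$ and $c_2=c_1^2$. Then $H^0(\cE(-1))=0$. If $n=2$ and $h^0(\cE)\geq r$, then $\cE$ is given by one of the following exact sequences:
\begin{enumerate}
\item[$(1)$] $0\to\cO(-c_1)\to\cO^{\oplus r+1}\to\cE\to 0$;
\item[$(2)$] $0\to\cO^{\oplus r}\to\cE\to\cL\to 0$, where $\cL$ is a non-trivial, numerically trivial line bundle on a plane curve of degree $c_1$;
\item[$(3)$] a non-split sequence $0\to\cE_0\to\cE\to\cO\to 0$, where $\cE_0$ is a bundle of rank $r-1$ as in $(1)$.
\end{enumerate}
If $n\geq 3$ and $c_1\leq n$, then $\cE$ is as in $(1)$. Conversely, every vector bundle as in $(1)$, $(2)$ or $(3)$ is nef with $c_2=c_1^2$, and it is globally generated only in case $(1)$.
\end{thm}

Anghel, Coand\u{a} and Manolache \cite[Conjecture 0.3]{ACM} proposed a classification of the globally generated bundles with $c_1\leq n-1$. For $c_1\leq n-2$ it predicts the resolution \eqref{standard}. In Theorem~\ref{main} global generation is part of the conclusion. A lower bound on $n$ that is linear in $c_1$ is necessary for it (Example~\ref{linear}). We do not claim that the constant $4/3$ is optimal, and we do not settle global generation in the whole range $c_1\leq n$.

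The proof of Theorem~\ref{main} has three ingredients. First, classical vanishing theorems confine $H^q(\cE(k))$, for $1\leq q\leq n-2$, to at most $2c_1-n$ values of $k$. These groups therefore vanish if $n\geq 2c_1$, much as in the work of Bertram, Ein and Lazarsfeld \cite{BEL} on equations of low degree. Second, projection from a point transfers these groups to a bundle on $\PP^{n-1}$ of rank only $c_1$. Direct images of this kind are classical; see Barth and Elencwajg \cite{BE}. The decomposition theorem of Eisenbud and Schreyer \cite{ES} shows that the rank and degree of this bundle are too small for it to have cohomology in the middle degrees. The use of such decompositions for lower bounds is modeled on Erman's work on Betti numbers \cite{Er}. Third, we remove the cohomology in high degrees by taking symmetric powers of a minimal free complex, and in low degrees by the criterion of Evans and Griffith \cite{EG}. Tensor operations on minimal monads were used for splitting criteria by Mohan Kumar, Peterson and Rao \cite{MPR}.

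The known results that we use are stated in \S\ref{prelim}. In \S\ref{setup} we attach the bundle and the complex to $\cE$. Section~\ref{lemmas} contains a binomial estimate and a Chern class inequality for sheaves on the plane, and \S\ref{keysec} contains the argument with symmetric powers. In \S\ref{gg} we obtain a criterion for the resolution \eqref{standard} that is valid whenever $c_1\leq n-2$. Theorem~\ref{main} is proved in \S\ref{proofmain}, and Theorems~\ref{three} and \ref{extremal} in \S\ref{proofthree}. Examples and a question are in \S\ref{examples}.

\subsection{Notation and conventions}
The ground field $K$ is algebraically closed of characteristic zero. Chern classes on a projective space are regarded as integers, and $H^q_*(\cF)=\bigoplus_kH^q(\cF(k))$. The scheme $\PP(\cF)$ parametrizes invertible quotients of $\cF$, and $H(\cF)$ is its tautological line bundle. A plane curve is any non-zero effective divisor on $\PP^2$. A line bundle on it is numerically trivial if it has degree zero on each reduced irreducible component. For the elementary properties of nef bundles see \cite[\S 6.2]{La}.

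\section{Preliminaries}\label{prelim}

The two statements of the next lemma are cases of the vanishing theorems of Griffiths and of Le Potier--Sommese; see \cite[\S 7.3]{La}.

\begin{lemma}\label{vanishing}
Let $\cE$ be a nef vector bundle on $\PP^n$.
\begin{enumerate}
\item[$(1)$] $H^q(S^j\cE\otimes\cO(k))=0$ for $q\geq 1$, $j\geq 0$ and $k\geq c_1-n$.
\item[$(2)$] $H^q(\cE(k))=0$ for $q\leq n-2$ and $k\leq -c_1-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $r\geq 2$. Let $\pi\colon Y=\PP(\cE)\to\PP^n$ be the projection, $H=H(\cE)$ and $h=\pi^*\cO(1)$. Then $aH+bh$ is ample for $a,b>0$. Since
\[jH+kh-K_Y=(j+r)H+(k+n+1-c_1)h,\]
statement (1) is Kodaira vanishing.

The bundle $\Omega_Y^{n+r-2}$ is an extension of $\pi^*\Omega^{n-1}_{\PP^n}\otimes\Omega_\pi^{r-1}$ by $\pi^*\omega_{\PP^n}\otimes\Omega_\pi^{r-2}$. After twisting by $(r-1)H$, the former is acyclic on the fibers, and the latter has derived direct image $\omega_{\PP^n}\otimes\wedge^{r-1}\cE=\omega_{\PP^n}\otimes\cE^\vee(c_1)$. The Akizuki--Nakano theorem therefore gives $H^i(\omega_{\PP^n}\otimes\cE^\vee(c_1+b))=0$ for $i\geq 2$ and $b\geq 1$. This is Serre dual to (2).
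\end{proof}

Define the Segre numbers of $\cE$ by $\sum s_kt^k=(\sum c_k(-t)^k)^{-1}$, so that $s_1=c_1$ and $s_2=c_1^2-c_2$. Schur classes of nef bundles are non-negative \cite[\S 8.3]{La}. Both $s_{k+1}$ and $s_1s_k-s_{k+1}$ are Schur classes, so
\begin{equation}\label{segre}
0\leq s_{k+1}\leq s_1s_k\qquad(1\leq k\leq n-1).
\end{equation}

We shall use the following splitting criterion.

\begin{lemma}[Evans--Griffith {\cite[Theorem 2.4]{EG}}]\label{EG}
A vector bundle $\cV$ of rank $\rho<N$ on $\PP^N$ with $H^q_*(\cV)=0$ for $1\leq q\leq\rho-1$ is a direct sum of line bundles.
\end{lemma}

For a sequence of integers $u=(u_1\geq\dots\geq u_N)$, put $u_0=\infty$ and $u_{N+1}=-\infty$. For $0\leq q\leq N$ and $j\in\mathbb{Z}$, define
\[
\gamma_u(q,j)=\frac1{N!}\prod_{i=1}^{q}(u_i-j+q-i)\prod_{i=q+1}^{N}(j-u_i+i-q)
\quad\text{if } u_q>j\geq u_{q+1},
\]
and $\gamma_u(q,j)=0$ otherwise. All the displayed factors are positive. This is the supernatural cohomology table with roots $u_i-i$, normalized to rank one.

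\begin{lemma}[Eisenbud--Schreyer {\cite[Theorem 0.5]{ES}}]\label{ES}
For every vector bundle $\cV$ on $\PP^N$ there are a finite set $U$ of such sequences and positive rational numbers $\alpha_u$ such that
\[
h^q(\cV(j-q))=\sum_{u\in U}\alpha_u\gamma_u(q,j)\quad\text{for all $q$ and $j$.}
\]
\end{lemma}

Comparing the two leading coefficients of the Hilbert polynomials gives
\begin{equation}\label{rankdeg}
\sum_{u\in U}\alpha_u=\rk\cV,\qquad \sum_{u\in U}\alpha_u(u_1+\dots+u_N)=-Nc_1(\cV).
\end{equation}

\section{Set-up and formulas for the proof of Theorem~\ref{main}}\label{setup}

In this section and in \S\S\ref{keysec}--\ref{proofmain}, $\cE$ is a nef vector bundle on $\PP^n$ with $1\leq c_1\leq n-2$, and we write
\[
c=c_1,\qquad e=n-c\geq 2,\qquad N=n-1.
\]
Thus $N-e=c-1$.

\subsection{A bundle of rank $c$ on $\PP^N$}
Let $\sigma\colon X\to\PP^n$ be the blow-up of a point $x$, with exceptional divisor $D\cong\PP^N$. Let $\varphi\colon X\to\PP^N$ be the projection from $x$, and put
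\[\cG=\varphi_*\sigma^*(\cE(-1)).\]

\begin{lemma}\label{G}
The sheaf $\cG$ is locally free of rank $c$, and $c_1(\cG)\geq -c(c+1)/2$. If $q\leq N-1$, and if $q\geq 2$ or $k\leq 0$, then
\[H^q(\cG(k))\cong H^q(\cE(k-1)).\]
\end{lemma}
\begin{proof}
On each line $L$, the bundle $\cE|_L$ is a sum of line bundles of non-negative degree. Hence $h^0(\cE|_L(-1))=c$ and $h^1(\cE|_L(-1))=0$. So $\cG$ is locally free of rank $c$, its formation commutes with base change, and the higher direct images vanish.

A line $\ell\subset\PP^N$ corresponds to a plane $\Pi$ through $x$, and
\[c_1(\cG)+c=\chi(\cG|_\ell)=\chi(\cE|_\Pi(-1))=c(c+1)/2-c_2.\]
As $c_2\leq c^2$ by \eqref{segre}, the bound on $c_1(\cG)$ follows.

Since $\varphi^*\cO(1)=\sigma^*\cO(1)\otimes\cO(-D)$, we have
\[H^q(\cG(k))\cong H^q\bigl(X,\sigma^*(\cE(k-1))\otimes\cO(-kD)\bigr).\]
For $k\geq 0$ this is $H^q(\cE(k-1)\otimes\cI_x^k)$, which equals $H^q(\cE(k-1))$ if $q\geq 2$. For $k\leq 0$ we use the sequences $0\to\cO((i-1)D)\to\cO(iD)\to\cO_{\PP^N}(-i)\to 0$, $i\geq 1$, whose last terms have no cohomology in degrees less than $N$.
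\end{proof}

Lemmas~\ref{vanishing} and \ref{G} give the following restrictions on a pair $(q,j)$ with $H^q(\cG(j-q))\neq 0$:
\begin{align}
j&\geq q+1-c=q+e-N&&\text{if }0\leq q\leq N-1,\label{left}\\
j&\leq q-e&&\text{if }2\leq q\leq N-1.\label{right}
\end{align}
We have no such upper bound for $q=1$. Indeed, $H^1(\cG(1))=H^1(\cE\otimes\cI_x)$ is the obstruction to global generation at $x$.

\subsection{A minimal free complex}
Let $R$ be the homogeneous coordinate ring of $\PP^n$. The module $H^0_*(\cE)$ has depth at least two, so its minimal free resolution $L_\bullet$ has length at most $n-1$. Let
\[F\colon\quad F^0\to F^1\to\dots\to F^{n-1}\]
be the dual complex. Its sheafification is a right resolution of $\cE^\vee$.

Let $S^jF$ be the $j$-th symmetric power of $F$, in which elements of odd cohomological degree anticommute. It is a minimal free complex in non-negative cohomological degrees, and a direct summand of $F^{\otimes j}$. Its sheafification therefore resolves $(S^j\cE)^\vee$. Line bundles have no cohomology in degrees $1,\dots,n-1$, so for $p\leq n-1$ we obtain
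\begin{equation}\label{dual}
H^p(S^jF)_{-m}\cong H^p((S^j\cE)^\vee(-m))\cong H^{n-p}(S^j\cE\otimes\cO(m-n-1))^\vee.
\end{equation}
Lemma~\ref{vanishing} now reads
\begin{align}
H^p(S^jF)_{-m}&=0&&\text{for }p\leq n-1\text{ and }m>c,\label{A}\\
H^p(F)_{-m}&=0&&\text{for }2\leq p\leq n-1\text{ and }m\leq e.\label{B}
\end{align}

Fix a homogeneous basis of each $F^p$, and call its elements even or odd according to the parity of $p$. A basis of $S^jF$ is given by the products of $j$ basis elements in which no odd element is repeated. If $v$ is such a product, of cohomological degree $p(v)$ and internal degree $-m(v)$, we put
\[\lambda(v)=m(v)-p(v)\]
and call $(\lambda(v),p(v))$ the \emph{type} of $v$. Types are additive under products, and we order them lexicographically.

Minimality has two consequences. No basis element is a coboundary. Moreover, every basis element $v'$ occurring in $dv$ satisfies
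\begin{equation}\label{minimal}
\lambda(v')\geq\lambda(v),\qquad p(v')=p(v)+1.
\end{equation}

\section{Lemmas}\label{lemmas}

The first lemma is needed in \S\ref{proofmain}, and the second in \S\ref{proofthree}.

\begin{lemma}\label{binomial}
Let $N$, $e$, $t$, $g$ be integers such that $1\leq e\leq t\leq N-e$ and $0\leq g\leq\min\{N-2e,\,2(N-t-e)\}$. If $\delta=2e-(N+1)/2$ is non-negative, then
\[\binom{g+t}{t}\Big/\binom Nt\leq 2^{-\delta}.\]
\end{lemma}
\begin{proof}
Write $\beta(g,t)$ for the left side. Whenever $t\geq N/2$ and $0\leq g\leq N-t$, we have
\begin{equation}\label{half}
\beta(g,t)=\prod_{l=g+t+1}^{N}\Bigl(1-\frac tl\Bigr)\leq 2^{-(N-g-t)}.
\end{equation}
If $t\geq N/2$, then $N-g-t\geq 2e-(N-t)\geq\delta$, and we are done. Otherwise put $g_0=N-2e$ and $t_0=\lceil N/2\rceil$. For $e\leq l<N$ we have
\[\frac{\beta(g_0,l+1)}{\beta(g_0,l)}=\frac{N-2e+l+1}{N-l}\geq 1.\]
Hence $\beta(g,t)\leq\beta(g_0,t)\leq\beta(g_0,t_0)$. Now apply \eqref{half}, noting that $N-g_0-t_0=2e-t_0\geq\delta$.
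\end{proof}

For a coherent sheaf $\cF$ on $\PP^2$ put
\[s(\cF)=c_1(\cF)^2-c_2(\cF)=\tfrac12c_1(\cF)^2+\mathrm{ch}_2(\cF).\]
If $\cF$ has finite length, then $s(\cF)$ is that length. For an exact sequence $0\to\cF'\to\cF\to\cF''\to 0$ we have
\begin{equation}\label{additive}
s(\cF)=s(\cF')+s(\cF'')+c_1(\cF')c_1(\cF'').
\end{equation}

\begin{lemma}\label{plane}
Let $\cF$ be a coherent quotient of a nef vector bundle on $\PP^2$. Then $c_1(\cF)\geq 0$ and $s(\cF)\geq 0$. If $\cF$ is a torsion sheaf with $s(\cF)=0$, then $\cF|_C$ is a line bundle of degree zero for every integral curve $C$ in its support.
\end{lemma}
\begin{proof}
Restriction to a general line shows that $c_1(\cF)\geq 0$.

Suppose first that $\cF$ is torsion-free of rank $\rho\geq 1$. Let $B$ be the irreducible component of $\PP(\cF)$ that dominates $\PP^2$. It has dimension $\rho+1$, and $H(\cF)|_B$ is nef. Let $x$ be one of the finitely many points where $\cF$ is not locally free. The fiber $B_x$ has dimension at most $\rho$, so $\rho+1$ general elements of $\cF_x$ have no common zero on $B_x$. They then generate $\cF$ on a punctured neighborhood of $x$. Let $\cF_0\subset\cF$ be the subsheaf generated by these elements near each such $x$, and equal to $\cF$ elsewhere.

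Locally $\cF_0$ is the cokernel of a map $\cO\to\cO^{\oplus\rho+1}$. So $\PP(\cF_0)$ has pure dimension $\rho+1$, and it is irreducible because its finitely many special fibers have dimension $\rho$. By construction there is a surjective morphism $B\to\PP(\cF_0)$ under which $H(\cF_0)$ pulls back to $H(\cF)|_B$. Hence $H(\cF_0)$ is nef. Take a locally free resolution $0\to\cV_1\to\cV_0\to\cF_0\to 0$. Then $\PP(\cF_0)\subset\PP(\cV_0)$ is the zero scheme of a regular section of $\cV_1^\vee\otimes H(\cV_0)$, which gives $H(\cF_0)^{\rho+1}=s(\cF_0)$. Thus $s(\cF)\geq s(\cF_0)\geq 0$.

In general, let $\rho=\rk\cF\geq 0$. We use induction on the first Chern class of the torsion subsheaf. If it is zero, the assertion follows from the torsion-free case and \eqref{additive}. Otherwise let $C=\{f=0\}$ be any integral curve in the support of the torsion, and $d$ its degree. The kernel of $f\colon\cF\to\cF(d)$ has some rank $\tau\geq 1$ on $C$. Let $\cF_1$ be the quotient of $\cF$ by this kernel, and $\cN=\cF|_C$. Then
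\[0\to\cF_1(-d)\to\cF\to\cN\to 0\]
is exact, $\cN$ has rank $\rho+\tau$ on $C$, and $c_1(\cF)=c_1(\cF_1)+\tau d$. Put $\deg\cN=\chi(\cN)-(\rho+\tau)\chi(\cO_C)$. Since $\mathrm{ch}_2(\cN)=\deg\cN-(\rho+\tau)d^2/2$, we find
\begin{equation}\label{step}
s(\cF)=s(\cF_1)+\deg\cN+(\tau-1)\,d\,c_1(\cF_1)+\binom\tau2d^2.
\end{equation}

We claim that $\deg\cN\geq 0$, with equality only if $\cN$ is locally free. Let $\nu\colon\tilde C\to C$ be the normalization. Let $\cN'$ and $\tilde\cN$ be the quotients of $\cN$ and $\nu^*\cN$ by their torsion. Then $\tilde\cN$ is nef and is generated by $\cN'\subset\nu_*\tilde\cN$. At each singular point $x$ of $C$, a general choice of $\rho+\tau$ elements of $\cN'_x$ is a basis of $\tilde\cN$ at all points over $x$. These elements define a locally free subsheaf $\cN_0\subset\cN'$ of finite colength with $\nu^*\cN_0=\tilde\cN$. Therefore
\[\deg\cN\geq\deg\cN'\geq\deg\cN_0=\deg\tilde\cN\geq 0,\]
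and $\deg\cN=0$ forces $\cN=\cN'=\cN_0$. This proves the claim.

All terms on the right of \eqref{step} are now non-negative, so $s(\cF)\geq 0$. If $s(\cF)=0$, then $\tau=1$ and $\cN$ is locally free of rank $\rho+1$ and degree zero.
\end{proof}

\section{Key Lemma}\label{keysec}

We return to the notation of \S\ref{setup}, and consider the condition
\begin{equation}\label{middle}
H^q_*(\cE)=0\quad\text{for }e\leq q\leq c-1.
\end{equation}

\begin{lemma}\label{key}
Assume \eqref{middle}. If $F$ has a basis element with $\lambda\geq 1$, then every even basis element of $F$ has type at most $(0,0)$.
\end{lemma}
\begin{proof}
We first show that every basis element of $F$ with $\lambda\geq 0$ has $p\leq e$. Among these elements choose $v$ with $p=p(v)$ maximal. It is a cocycle by \eqref{minimal}, so $H^p(F)_{-m(v)}\neq 0$. Hence $p\leq m(v)\leq c$ by \eqref{A}. By \eqref{dual}, condition \eqref{middle} says that $H^i(F)=0$ for $e+1\leq i\leq c$. Therefore $p\leq e$.

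List the basis elements of $F$ as $v_1,v_2,\dots$ in non-increasing order of type. By hypothesis $\lambda(v_1)\geq 1$. Suppose that the conclusion fails, and let $v_t$ be the first even element in the list. Then $v_1,\dots,v_t$ have type greater than $(0,0)$. So each of them satisfies
\begin{equation}\label{factors}
\lambda\geq 0,\qquad m\geq 1,\qquad p\leq e.
\end{equation}
Put $w_0=1$ and
\[w_j=\prod_{i=1}^{j}v_{\min\{i,t\}}\in S^jF\qquad(j\geq 1).\]
Only the even element $v_t$ is repeated, so $w_j$ is a basis element. Any basis element $v_{i_1}\cdots v_{i_j}$ with $i_1\leq\dots\leq i_j$ has $i_a\geq\min\{a,t\}$ for all $a$, because $v_1,\dots,v_{t-1}$ are odd. Thus $w_j$ has maximal type in $S^jF$. By \eqref{minimal} it is a cocycle, and it defines a non-zero cohomology class.

By \eqref{factors}, $m(w_j)$ tends to infinity. Let $j$ be the least index with $m(w_j)>c$. We have $p(w_{j-1})\leq c-1$. This is clear if $j=1$, and otherwise it follows from $m(w_{j-1})\leq c$ and $\lambda(w_{j-1})\geq 1$. Consequently
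\[p(w_j)\leq c-1+e=n-1,\]
and the class of $w_j$ contradicts \eqref{A}.
\end{proof}

\section{A criterion for global generation in case $c_1\leq n-2$}\label{gg}

\begin{thm}\label{criterion}
Let $\cE$ be a nef vector bundle on $\PP^n$ with $1\leq c_1\leq n-2$. Then $\cE$ has a resolution \eqref{standard} if and only if $H^q_*(\cE)=0$ for $n-c_1\leq q\leq c_1-1$.
\end{thm}
\begin{proof}
A resolution \eqref{standard} gives $H^q_*(\cE)=0$ for $1\leq q\leq n-2$. Conversely, assume \eqref{middle}.

We claim that $H^p(F)=0$ for $2\leq p\leq e$. Suppose not. By \eqref{B}, a non-zero class has internal degree less than $-e$. So $F^p$ has a basis element $v$ with $m(v)>e$, and then $\lambda(v)\geq 1$. By Lemma~\ref{key}, $p$ is odd, so $p\geq 3$, and all basis elements of $F^{p-1}$ and $F^{p+1}$ have $\lambda<0$. It follows from \eqref{minimal} that $dv=0$. Also, the basis elements of $F^{p-1}$ have $m\leq p-2<e$, so $(F^{p-1})_{-e}=0$. Multiplying $v$ by a non-zero form of degree $m(v)-e$ thus gives a non-zero element of $H^p(F)_{-e}$. This contradicts \eqref{B}, and the claim follows.

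By \eqref{dual}, the claim says that $H^q_*(\cE)=0$ for $c\leq q\leq n-2$. Together with \eqref{middle} and Lemma~\ref{G}, this gives $H^q_*(\cG)=0$ for $e\leq q\leq N-1$. By Serre duality,
\[H^q_*(\cG^\vee)=0\quad\text{for }1\leq q\leq N-e=c-1.\]
Since $\cG$ has rank $c<N$, it splits by Lemma~\ref{EG}. Lemma~\ref{G} now shows that $H^q(\cE(k))=0$ for $1\leq q\leq n-2$ and $k<0$. For $k\geq 0$ the same holds by Lemma~\ref{vanishing}. Hence $H^p(F)=0$ for $p\geq 2$. The last non-zero term of a minimal complex carries cohomology, so $F^p=0$ for $p\geq 2$. Sheafifying $L_\bullet$, we obtain
\[0\to\cL_1\to\cL_0\to\cE\to 0.\]

A summand $\cO(-m)$ of $\cL_0$ with $m\geq 1$ would give an even basis element of type $(m,0)$, which Lemma~\ref{key} forbids. So $\cL_0=\cL_0'\oplus\cO^{\oplus t}$, where $\cL_0'$ is a sum of line bundles of positive degree.

It remains to show that the sum $\cL_1'$ of the summands of $\cL_1$ of non-negative degree is zero. By minimality, $\cL_1'$ is a subbundle of $\cL_0'$. The quotient $\cA=\cL_0'/\cL_1'$ is ample or zero, and so
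\[\rk\cA\leq c_1(\cA)=c+c_1(\cL_1/\cL_1')\leq c\leq n-2.\]
As $H^q_*(\cA)=0$ for $1\leq q\leq n-2$, Lemma~\ref{EG} shows that $\cA$ is a sum of line bundles. Then $\cL_1'\to\cL_0'$ splits, and minimality forces $\cL_1'=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\begin{prop}\label{bound}
If \eqref{middle} fails, then $2^{(3n-4c)/2}<6c^2$.
\end{prop}
\begin{proof}
Put $\delta=(3n-4c)/2=2e-(N+1)/2$. We may assume $\delta\geq 0$, so that $N<4e$. Apply Lemma~\ref{ES} to $\cG$.

\emph{Step 1: a bound on $u_1-u_2$ in the mean.} This replaces the missing case $q=1$ of \eqref{right}. For $u\in U$, let $q'\geq 0$ be the largest index with $u_{q'}>u_N$. Then $q'\leq N-1$ and $\gamma_u(q',u_N)>0$, so $u_N\geq 1-c$ by \eqref{left}. Thus all the numbers $u_i+c-1$ are non-negative, and $u_1-u_2\leq\sum_i(u_i+c-1)$. By \eqref{rankdeg} and Lemma~\ref{G},
\[\sum_{u\in U}\alpha_u(u_1-u_2)\leq N\bigl(c(c+1)/2+c(c-1)\bigr)=Nc(3c-1)/2.\]
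Setting $\theta_u=1+(u_1-u_2)/e$, we obtain
\begin{equation}\label{mass}
\sum_{u\in U}\alpha_u\theta_u\leq c+2c(3c-1)<6c^2.
\end{equation}

\emph{Step 2: the choice of a cohomology group.} Let $M$ be the set of pairs $(q,j)$ with $e\leq q\leq N-e$ and $H^q(\cG(j-q))\neq 0$. It is finite, and it is non-empty by Lemma~\ref{G}. Choose $(q,j)\in M$ with $J=|j|$ maximal, and put
\[g=\min\{2J,\,N-2e\}.\]
Let $u\in U$ satisfy $\gamma_u(q,j)>0$, that is, $u_q>j\geq u_{q+1}$. We claim that
\begin{equation}\label{width}
u_2-1\leq\min\{J,\,q-e\},\qquad u_N\geq\max\{-J,\,q+e-N\}.
\end{equation}

Let $q'$ be the largest index with $u_{q'}=u_2$. Then $2\leq q'\leq q$ and $\gamma_u(q',u_2-1)>0$. By \eqref{right}, $u_2-1\leq q'-e\leq q-e$. If $u_2-1>0$, then $q'>e$, so $(q',u_2-1)\in M$. In either case $u_2-1\leq J$.

Likewise, let $q''$ be the largest index with $u_{q''}>u_N$. Then $q\leq q''\leq N-1$ and $\gamma_u(q'',u_N)>0$. By \eqref{left}, $u_N\geq q''+e-N\geq q+e-N$. If $u_N<0$, then $q''<N-e$, so $(q'',u_N)\in M$. In either case $u_N\geq -J$. This proves \eqref{width}. In particular,
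\[u_2-1-u_N\leq g.\]

\emph{Step 3: the estimate.} Suppose that $j\geq 0$, and put $t=N-q$. By \eqref{width}, $u_2=\dots=u_q=j+1$. The first product in the definition of $\gamma_u(q,j)$ is therefore $(q+u_1-u_2)(q-1)!\leq\theta_u\,q!$. For $i>q$ we have $j-u_i\leq g$, so the second product is at most $(g+1)\cdots(g+t)$.

Suppose instead that $j<0$, and put $t=q$. By \eqref{width}, $u_{q+1}=\dots=u_N=j$, so the second product is $(N-q)!$. For $2\leq i\leq q$ we have $u_i-j\leq g+1$. The first product is therefore at most
\[(g+q+u_1-u_2)\,(g+1)\cdots(g+q-1)\leq\theta_u\,(g+1)\cdots(g+t).\]

In both cases
\[\gamma_u(q,j)\leq\theta_u\binom{g+t}{t}\Big/\binom Nt.\]
Moreover $e\leq t\leq N-e$, and $J\leq N-t-e$ by \eqref{right} in the first case and by \eqref{left} in the second. So Lemma~\ref{binomial} gives $\gamma_u(q,j)\leq 2^{-\delta}\theta_u$. Summing over $U$ and using \eqref{mass}, we conclude that
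\[1\leq h^q(\cG(j-q))<6c^2\,2^{-\delta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $c\geq 2$, the hypothesis implies $c\leq n-2$. If $n\geq 2c$, then $e\geq c$ and condition \eqref{middle} is empty. If $n\geq\frac43(c+\log_2c)+2$, then $2^{(3n-4c)/2}\geq 8c^2$, and \eqref{middle} holds by Proposition~\ref{bound}. In both cases Theorem~\ref{criterion} gives the resolution \eqref{standard}.
\end{proof}

\section{Proofs of Theorems~\ref{three} and \ref{extremal}}\label{proofthree}

In the first three subsections we prove Theorem~\ref{extremal}. Let $\cE$ be nef with $c=c_1\geq 1$ and $c_2=c^2$.

\subsection{The case $n=2$}\label{n=2}
Here $s(\cE)=0$. Let $\cE_0\subset\cE$ be a globally generated subsheaf, and $\cQ=\cE/\cE_0$. Lemma~\ref{plane} applies to both sheaves, so \eqref{additive} gives
\begin{equation}\label{zero}
s(\cE_0)=s(\cQ)=c_1(\cE_0)c_1(\cQ)=0.
\end{equation}
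Since $s(\cO(1))=1$, this shows that $H^0(\cE(-1))=0$. Now assume $h^0(\cE)\geq r$, and let $\cE_0$ be the image of the evaluation map of $\cE$.

Suppose that $c_1(\cE_0)=0$, and let $\rho=\rk\cE_0$. General sections give injections $\cO^{\oplus\rho}\to\cE_0\to\cE_0^{\vee\vee}$. The composite has non-zero constant determinant, so $\cE_0\cong\cO^{\oplus\rho}$. Hence $h^0(\cE)=\rho=r$. The sheaf $\cQ$ is supported on the curve $\Delta$ of degree $c$ defined by the determinant of $\cO^{\oplus r}\to\cE$. By \eqref{zero} and Lemma~\ref{plane}, its restriction to each reduced component of $\Delta$ is a line bundle of degree zero. So $\cQ$ is locally generated by one element, and its Fitting ideal is the ideal of $\Delta$. It is therefore a numerically trivial line bundle on $\Delta$. It is non-trivial because $H^0(\cQ)=0$. This is case (2).

Suppose that $c_1(\cQ)=0$. By Lemma~\ref{plane}, applied to $\cQ$ modulo torsion, the torsion of $\cQ$ has finite length, and then $s(\cQ)=0$ shows that it vanishes. On each line, $\cE\to\cQ^{\vee\vee}$ is generically surjective. So $\cQ^{\vee\vee}$ is nef of degree zero on each line, and it is trivial by \cite[Chap.~I, Theorem 3.2.1]{OSS}. As $-s(\cQ)$ is the length of $\cQ^{\vee\vee}/\cQ$, we get $\cQ\cong\cO^{\oplus t}$ for some $t\geq 0$.

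Thus $\cE_0$ is a globally generated vector bundle with the same Chern classes as $\cE$. Let $\cM$ be the kernel of its evaluation map. Then $\cM^\vee$ is globally generated, with first Chern class $c$ and second Chern class zero. So $\rk\cM-1$ general sections of $\cM^\vee$ are everywhere independent, and $\cM^\vee$ is the direct sum of $\cO(c)$ and a trivial bundle. Since $H^0(\cM)=0$, we have $\cM\cong\cO(-c)$. Hence $h^0(\cE)=r-t+1$, and $t\leq 1$. If $t=0$ we are in case (1). If $t=1$ we are in case (3); the extension is non-split because $H^0(\cE_0)=H^0(\cE)$.

The argument also shows that $h^0(\cE)\geq r+1$ occurs only in case (1), where equality holds.

\subsection{The case $n\geq 3$}
By \S\ref{n=2}, $H^0(\cE|_\Lambda(-1))=0$ for every plane $\Lambda$. The same then holds for every linear subspace $\Lambda$ of dimension at least two, including $\PP^n$. Restricting through a chain of hyperplanes, we see that $H^0(\cE)\to H^0(\cE|_\Pi)$ is injective for every plane $\Pi$.

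Assume $c\leq n$. Since $s_2=0$, \eqref{segre} gives $s_k=0$ for $2\leq k\leq n$. So $\mathrm{ch}(\cE)=r+1-\mathrm{ch}(\cO(-c))$, and by Lemma~\ref{vanishing}
\[h^0(\cE)=\chi(\cE)=r+1-\chi(\cO(-c))=r+1.\]
Thus $\cE|_\Pi$ is in case (1) for every plane $\Pi$, and all its sections extend to $\PP^n$. It follows that the evaluation map $\cO^{\oplus r+1}\to\cE$ is surjective. Its kernel is a line bundle of degree $-c$.

\subsection{The converse}
In each of the three cases $\mathrm{ch}(\cE)=r+1-\mathrm{ch}(\cO(-c))$, so $c_2=c^2$. A bundle as in (1) is globally generated. A bundle as in (3) is an extension of nef bundles, hence nef, and all its sections lie in $\cE_0$.

Let $\cE$ be as in (2). Let $f\colon C\to\PP^2$ be a morphism from a smooth projective curve, and $\cN$ an invertible quotient of $f^*\cE$. If $\cO_C^{\oplus r}\to\cN$ is non-zero, then $\deg\cN\geq 0$. Otherwise $\cN$ is a quotient of $f^*\cL$, so $f$ maps into the support of $\cL$, and $\cN\cong f^*\cL$ has degree zero. Hence $\cE$ is nef. If $\cE$ were globally generated, a general section of $\cL$ would be non-zero on each reduced component. It would then vanish nowhere, and $\cL$ would be trivial. This proves Theorem~\ref{extremal}.\qed

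\subsection{Proof of Theorem~\ref{three}}
Let $\cE$ be nef with $c_1=3$. Then $c_2\leq 9$ by \eqref{segre}. If $c_2\leq 7$, then $\cE$ is globally generated by \cite[Theorem 3]{O3}. If $c_2=8$, then $n=2$ and $\cE$ is as in Theorem~\ref{three}~(1), by \cite[Theorem 1.1]{O2} in the form recalled in \cite[\S 1]{O3}. Conversely, those bundles are nef by \cite[Proposition 2]{O3}.

Let $c_2=9$. If $n=2$, then $\chi(\cE)=r$ and $h^2(\cE)=h^0(\cE^\vee(-3))=0$, so $h^0(\cE)\geq r$. If $n\geq 3$, then $c_1\leq n$. So Theorem~\ref{extremal} applies in every dimension, and gives both implications.

Finally, $H^0(\cE(-1))=0$ excludes the cases (18) and (19). For $n\geq 4$, the sequence in Theorem~\ref{extremal}~(1) gives $H^{n-3}_*(\cE)=0$, which excludes the case (20).\qed

\section{Some examples and a question}\label{examples}

The first example extends \cite[Example 1]{O3} to arbitrary cubics and to all ranks $r\geq 2$.

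\begin{ex}\label{cubics}
Let $\Delta$ be any plane cubic. Since $h^1(\cO_\Delta)=1$, the group $\mathrm{Pic}^0(\Delta)$ has dimension one. Let $\cL$ be a non-trivial element of it. The sheaf $\cO_\Delta$ is filtered by sheaves $\cO_C(-k)$ with $C$ integral and $k\geq 0$. Hence $h^1(\cL^{-1}(2))=h^0(\cL(-2))=0$. So $\cL^{-1}(3)$ is $0$-regular, and it is generated by $r$ general sections for any $r\geq 2$.

The kernel of $\cO_{\PP^2}^{\oplus r}\to\cL^{-1}(3)$ is locally free. Since $\mathcal{E}xt^1(\cL^{-1}(3),\cO_{\PP^2})\cong\cL$, its dual $\cE$ fits in an exact sequence
\[0\to\cO^{\oplus r}\to\cE\to\cL\to 0.\]
By Theorem~\ref{extremal}, $\cE$ is nef and not globally generated. By \S\ref{n=2}, $h^0(\cE)=r$, so $\cL$ is the cokernel of the evaluation map and has no cohomology. It therefore has a resolution $0\to\cO(-2)^{\oplus 3}\to\cO(-1)^{\oplus 3}\to\cL\to 0$, and $\cE$ belongs to the case (16) of \cite[Theorem 1]{O3}. Thus the cubic in that case can be singular, reducible or non-reduced.
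\end{ex}

The next example uses a non-split extension, as in \cite[\S 10]{O3}, to show that the bound in Theorem~\ref{main} has the right order of growth.

\begin{ex}\label{linear}
Let $n\geq 3$. The bundle $\Omega_{\PP^n}(2)$ is globally generated with $c_1=n-1$. It has no resolution \eqref{standard}, since $H^1(\Omega_{\PP^n})\neq 0$. Let $\cE_0$ be its pull-back under the map that squares the coordinates:
\[0\to\cE_0\to\cO(2)^{\oplus n+1}\xrightarrow{(x_0^2,\dots,x_n^2)}\cO(4)\to 0.\]
The monomial $x_0x_1x_2x_3$ gives a non-zero class in $H^1(\cE_0)$, and so a non-split extension $0\to\cE_0\to\cE\to\cO\to 0$. The bundle $\cE$ is nef with $c_1=2n-2$, and it is not globally generated.
\end{ex}

If $\cE$ is nef and $c_1\leq n$, then $\PP(\cE)$ is a Fano manifold. This suggests the following question.

\begin{question}
Is every nef vector bundle on $\PP^n$ with $c_1\leq n$ globally generated?
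\end{question}

The answer is affirmative for $c_1\leq 3$, by \cite{PSW} and Theorem~\ref{three}, and in the range of Theorem~\ref{main}. For $c_1\leq n-2$, Theorem~\ref{criterion} shows that it would suffice to prove \eqref{middle}.

\end{document}
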